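\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CA}{\mathscr{A}}
\newcommand{\CB}{\mathscr{B}}
\newcommand{\CP}{\mathscr{P}}
\newcommand{\CM}{\mathfrak{M}}
\newcommand{\CN}{\mathfrak{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\HSP}{\mathbb{HSP}}
\newcommand{\IScP}{\mathbb{IS}_{\mathrm c}\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Standard quasivarieties of lattice-based algebras}
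\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper relates the standardness of a finite algebra to the existence of a finite basis for its quasi-identities. Clark, Davey, Jackson and Pitkethly asked whether the first property implies the second. We prove that it does for finite lattices and, more generally, for finite algebras in congruence meet-semidistributive varieties and in residually small congruence modular varieties. In the congruence distributive case we obtain a necessary and sufficient condition: a finite algebra is standard if and only if its quasi-identities have a finite basis of bounded depth. The bound on depth cannot be omitted. We also show that the original question has a negative answer if partial operations are admitted.

Our method resembles a device used by Cabrer and Priestley to study coproducts. Each point of a multisorted dual receives a label from a fixed finite set, and these labels control the homomorphisms defined on a fibre product.
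\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The problem of describing the Boolean topological algebras that can be built from a given finite algebra arose in natural duality theory, and it now has a literature of its own; see for example \cite{CDHPT,CDFJ,CDJP,JT,NSt,NS}. Negative results have usually been obtained one example at a time, by designing an inverse system around a known family of finite algebras. Our aim is to give a single construction that works for all lattice-based algebras, and for many others, and to identify exactly when it succeeds.

Let $\CM$ be a finite set of finite algebras of a common finite type. It generates the quasivariety $\CA=\ISP(\CM)$. When its members are given the discrete topology, it also generates the class $\IScP(\CM)$ of isomorphic copies of closed subalgebras of products. We call $\CM$, or $\CA$, \emph{standard} if every Boolean topological algebra whose underlying algebra lies in $\CA$ belongs to $\IScP(\CM)$. Here a Boolean topology is one that is compact, Hausdorff and totally disconnected, and the operations are required to be continuous. We call $\CA$ \emph{finitely based} if it is axiomatised by finitely many quasi-identities.

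Clark, Davey, Jackson and Pitkethly asked whether a finitely generated standard class must be finitely based (\cite[Problem~3]{CDJP}; see also the introduction to \cite{NSt}). They also asked which finite lattices are standard. Jackson and Trotta \cite{JT} established restricted forms of the implication for relational structures. For algebras, the closest result known to us is due to Nurakunov and Schwidefsky \cite{NS}. They showed that a profinite locally finite quasivariety, and so in particular a standard one of the kind considered here, has an \emph{independent} basis relative to any locally finite quasivariety containing it. That conclusion leaves open whether the basis is finite.

Our main result is Theorem~\ref{Main} (Bounded Depth Theorem). One can force a set $\Sigma$ of quasi-identities on an algebra in rounds: in each round, one factors out the conclusions of all those instances whose premises already hold. We say that a basis $\Sigma$ has \emph{bounded depth} if a fixed number of rounds always suffices. The theorem concerns $\CA$ together with any finitely generated quasivariety $\CB\supseteq\CA$ that has a Taylor term. It asserts that $\CA$ is standard relative to $\CB$ if and only if $\CA$ has a finite basis of bounded depth relative to $\CB$.

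Combining this with known finite basis theorems, we answer the first question affirmatively for every finite algebra with a lattice or semilattice reduct, and for the wider classes in Theorems~\ref{Theo:SD} and~\ref{Theo:CM}. For the second question we obtain a characterisation that refers only to finite algebras and involves no topology (Theorem~\ref{Theo:CD}).

The method has a parallel in the work of Cabrer and Priestley \cite{CP} on coproducts of distributive lattice-based algebras. They work with the multisorted dual of an algebra and with a finite set of carrier maps. To each point $y$ of the Priestley dual they attach the set $\Lambda(y)$ of carriers through which $y$ factors, and they show that these finite labels alone determine which tuples of points come from a coproduct \cite[Theorem~2.3 and Corollary~3.2]{CP}. Our construction is similar, with the arrows reversed. We label the points of the multisorted dual by finite data obtained from carriers, and the labels determine how fibre products behave. Since there are only finitely many labels, a factor can be exchanged for a better one with the same label. In \cite{CP} the carriers are supplied by Priestley duality. Here they are supplied by a Ramsey argument, so distributivity is not needed.

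Three ideas should be credited. The use of inverse limits to refute standardness comes from \cite{CDJP}. Exchanging factors of the same finite type is in the spirit of the Feferman--Vaught method \cite{FV}. Our Lemma~\ref{Lem:Lift} plays the part that sparse incomparability plays for relational structures \cite{FeVa}.

Section~\ref{Sec:Prel} fixes notation and defines depth. Section~\ref{Sec:Fib} contains the analysis of fibre products and the main theorem. In Section~\ref{Sec:Part} we pass to structures with partial operations, the setting in which standardness was introduced in \cite{CDHPT}, and construct one that is standard but not finitely based. Section~\ref{Sec:App} treats particular classes of algebras.

We should make the limits of our results clear. For arbitrary finite structures with only total operations, \cite[Problem~3]{CDJP} is not settled here. Our positive answer requires a Taylor term and a finitely based, finitely generated quasivariety containing $\CA$, and our counterexample requires a partial operation. We also make no claim that bounded depth is a decidable property.

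\section{Preliminaries: relative congruences and depth}\label{Sec:Prel}

All types are finite. We allow the empty product, so that $\ISP(\CM)$ and $\IScP(\CM)$ contain the one-element algebras. This affects neither standardness nor the existence of a finite basis. Throughout this section and the next we fix finite sets $\CM$ and $\CN$ of finite algebras such that
\[
\CA=\ISP(\CM)\subseteq\CB=\ISP(\CN).
\]
We say that $\CA$ is \emph{standard relative to} $\CB$ if every member of $\IScP(\CN)$ whose underlying algebra lies in $\CA$ belongs to $\IScP(\CM)$. Clearly this holds when $\CA$ is standard. By compactness, a Boolean topological algebra belongs to $\IScP(\CM)$ if and only if its points are separated by continuous homomorphisms into members of $\CM$.

A congruence $\alpha$ on an algebra $\B$ is a \emph{$\CB$-congruence} if $\B/\alpha\in\CB$. Such congruences are closed under intersections and under preimages along homomorphisms. We put
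\[
\theta(\B)=\{\,(a,b)\in B^2\mid h(a)=h(b)\text{ for all }\M\in\CM\text{ and all }h\colon\B\to\M\,\}.
\]
This is the least congruence on $\B$ whose quotient lies in $\CA$. Every homomorphism $\B\to\B'$ maps $\theta(\B)$ into $\theta(\B')$.

Let $\Sigma$ be a set of quasi-identities valid in $\CA$ and let $\B\in\CB$. We define $\CB$-congruences $\delta^i_\Sigma(\B)$ recursively. Let $\delta^0_\Sigma(\B)$ be the equality relation. Let $\delta^{i+1}_\Sigma(\B)$ be the least $\CB$-congruence containing $\delta^i_\Sigma(\B)$ and every pair $(s(\vec b),t(\vec b))$ for which there is a quasi-identity
\[
s_1\approx t_1\ \&\ \cdots\ \&\ s_l\approx t_l\ \to\ s\approx t
\]
in $\Sigma$ with $(s_j(\vec b),t_j(\vec b))\in\delta^i_\Sigma(\B)$ for all $j$.

\begin{lemma}\label{Lem:Delta}
Let $\B,\B'\in\CB$.
\begin{enumerate}
\item[\rm(i)] The congruence $\delta^i_\Sigma(\B)$ increases with $i$ and with $\Sigma$, and is contained in $\theta(\B)$.
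\item[\rm(ii)] Every homomorphism $\B\to\B'$ maps $\delta^i_\Sigma(\B)$ into $\delta^i_\Sigma(\B')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow by induction on $i$. For (i), note that $\theta(\B)$ is a $\CB$-congruence and that $\B/\theta(\B)$ satisfies $\Sigma$. For (ii), the preimage of $\delta^{i+1}_\Sigma(\B')$ is a $\CB$-congruence which, by the inductive hypothesis, contains all the generating pairs of $\delta^{i+1}_\Sigma(\B)$.
\end{proof}

We say that $\Sigma$ is a \emph{basis of depth at most $m$} for $\CA$ relative to $\CB$ if
\[
\delta^m_\Sigma(\B)=\theta(\B)\quad\text{for every finite }\B\in\CB,
\]
and a \emph{basis of bounded depth} if this holds for some $m$. Such a set does axiomatise $\CA$ relative to $\CB$. Indeed, if a finite $\B\in\CB$ satisfies $\Sigma$, then $\delta^m_\Sigma(\B)$ is the equality relation, and so $\B\in\CA$. This extends to all members of $\CB$ because $\CB$ is locally finite.

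Finally, a \emph{cyclic term} for a class of algebras is a term $c$, of some arity $d\geq2$, such that the class satisfies
\[
c(x,\dots,x)\approx x\quad\text{and}\quad c(x_1,x_2,\dots,x_d)\approx c(x_2,\dots,x_d,x_1).
\]
For algebras with a lattice or semilattice reduct, $x_1\wedge x_2$ is a cyclic term. In general, by a theorem of Barto and Kozik \cite{BK}, a finitely generated variety has a cyclic term if and only if it has a Taylor term, that is, if and only if it satisfies a non-trivial idempotent Mal'cev condition.

\section{Fibre products}\label{Sec:Fib}

Up to the end of the proof of Theorem~\ref{Main} we assume that $\CB$ has a cyclic term $c$, of arity $d$. Let $k\geq2$ be an upper bound for the sizes of the algebras in $\CM$.

Our first step is to show that a homomorphism from a product into a member of $\CM$ can use only a bounded amount of information about a factor. By a \emph{cyclic algebra} we mean a set with one $d$-ary operation $c$ satisfying the two identities above.

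\begin{lemma}\label{Lem:Rank}
There is an integer $r\geq1$, depending only on $k$ and $d$, with the following property. If $P$, $Q$ and $T$ are finite cyclic algebras, $|T|\leq k$, and $h\colon P\times Q\to T$ is a homomorphism, then there are at most $r$ distinct maps $h(-,q)\colon P\to T$, for $q\in Q$.
\end{lemma}

\begin{proof}
By Ramsey's Theorem we can choose $L$ so that every colouring of the two-element subsets of $\{1,\dots,L\}$ with $k^3$ colours has a homogeneous set of size $2d+1$. Let $r=k^L$. Suppose that $Q_0\subseteq Q$ has more than $r$ elements and that the maps $h(-,q)$, for $q\in Q_0$, are pairwise distinct.

For $i=1,\dots,L$ we choose $p_i$, $q_i$ and $Q_i\subseteq Q_{i-1}$, with $|Q_i|>k^{L-i}$, as follows. Since $|Q_{i-1}|\geq2$, there is $p_i\in P$ such that $h(p_i,-)$ is not constant on $Q_{i-1}$. Let $w_i$ be a value that it takes most often there, and let $Q_i$ be the set of elements of $Q_{i-1}$ at which it takes this value. Pick $q_i\in Q_{i-1}\setminus Q_i$ and put $v_i=h(p_i,q_i)$. Then $v_i\neq w_i$, and $h(p_i,q_j)=w_i$ whenever $i<j$.

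Colour each pair $i<j$ by the triple $(v_i,w_i,h(p_j,q_i))$. Take a homogeneous set of size $2d+1$, discard its largest element and renumber. We obtain $u,v,w\in T$, with $v\neq w$, such that, for $1\leq i,j\leq 2d$,
\[
h(p_i,q_j)=\begin{cases} w&\text{if }i<j,\\ v&\text{if }i=j,\\ u&\text{if }i>j.\end{cases}
\]
Let $p=c(p_1,p_3,\dots,p_{2d-1})$. Since $h$ is a homomorphism and $c$ is idempotent and cyclic,
\begin{align*}
v&=h(p,c(q_1,q_3,\dots,q_{2d-1}))=h(p,c(q_3,\dots,q_{2d-1},q_1))=c(w,\dots,w,u),\\
w&=h(p,c(q_2,q_4,\dots,q_{2d}))=h(p,c(q_4,\dots,q_{2d},q_2))=c(w,\dots,w,u).
\end{align*}
The last entry in each line is $u$ because $2d-1>2$. Thus $v=w$, a contradiction.
\end{proof}

We fix $r$ as in the lemma and now define our labels. A \emph{marked algebra} is a pair $(\A,y)$, where $\A\in\CB$ is finite and $y\colon\A\to\N$ is a homomorphism into some $\N\in\CN$. In other words, $y$ is a point of sort $\N$ in the $\CN$-sorted dual of $\A$. A \emph{carrier} on $(\A,y)$ is an arbitrary map $\omega\colon A\to\{1,\dots,r\}$, and we write
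\[
\widehat\omega=(y,\omega)\colon A\to N\times\{1,\dots,r\}.
\]
The \emph{trace} of $\omega$ at a pair $(a_1,a_2)\in A^2$ consists of the following data:
\begin{enumerate}
\item[(T1)] the pair $(\widehat\omega(a_1),\widehat\omega(a_2))$;
\item[(T2)] the set $\widehat\omega(A)$;
\item[(T3)] for each operation symbol $f$, the image under $\widehat\omega$ of the graph of $f^{\A}$.
\end{enumerate}
Let $\Lambda_y(a_1,a_2)$ be the set of traces at $(a_1,a_2)$ of all carriers on $(\A,y)$. The \emph{label} of $(\A,y)$ is
\[
\Lambda(\A,y)=\bigl(\N,\ \{\,\Lambda_y(a_1,a_2)\mid a_1,a_2\in A\,\}\bigr).
\]
Since $\CN$ and the type are finite, there are only finitely many traces. Hence there are only finitely many labels.

For marked algebras $(\B,x)$ and $(\A,y)$ of the same sort $\N$, we write $\B\times_{\N}\A$ for the fibre product, with universe $\{\,(b,a)\in B\times A\mid x(b)=y(a)\,\}$.

\begin{theorem}\label{Theo:Exchange}
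Let $(\B,x)$ and $(\A,y)$ be marked algebras, of sort $\N$, with the same label. Then $\B\times_{\N}\A$ is non-empty, and the first projection maps $\theta(\B\times_{\N}\A)$ onto $\theta(\B)$.
\end{theorem}

\begin{proof}
Let $(b_1,b_2)\in\theta(\B)$. Choose $a_1,a_2\in A$ with $\Lambda_y(a_1,a_2)=\Lambda_x(b_1,b_2)$. By (T1), both $(b_1,a_1)$ and $(b_2,a_2)$ belong to $\B\times_{\N}\A$. Let $h\colon\B\times_{\N}\A\to\M$ be a homomorphism, where $\M\in\CM$. We must show that $h(b_1,a_1)=h(b_2,a_2)$.

For each $s\in N$, the sets $x^{-1}(s)$ and $y^{-1}(s)$ are closed under $c$, because $c$ is idempotent. We apply Lemma~\ref{Lem:Rank} to the restriction of $h$ to each set $x^{-1}(s)\times y^{-1}(s)$, and number the maps $h(-,a)$ that occur. This gives a carrier $\omega$ on $(\A,y)$ such that
\begin{equation}\label{Eq:Carrier}
h(b,a)=h(b,a')\quad\text{whenever }x(b)=y(a)\text{ and }\widehat\omega(a)=\widehat\omega(a').
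\end{equation}
By the choice of $a_1$ and $a_2$, there is a carrier $\nu$ on $(\B,x)$ whose trace at $(b_1,b_2)$ equals the trace of $\omega$ at $(a_1,a_2)$. Define $g\colon B\to M$ by
\[
g(b)=h(b,a),\quad\text{for any $a\in A$ with }\widehat\omega(a)=\widehat\nu(b).
\]
Such an element $a$ exists by (T2), and it satisfies $y(a)=x(b)$. By \eqref{Eq:Carrier}, the value does not depend on which one is chosen.

We claim that $g$ is a homomorphism. Suppose that $f^{\B}(u_1,\dots,u_n)=u_0$, where $n\geq0$. By (T3), there are $v_0,\dots,v_n\in A$ with $f^{\A}(v_1,\dots,v_n)=v_0$ and $\widehat\omega(v_i)=\widehat\nu(u_i)$ for all $i$. Then
\[
g(u_0)=h(u_0,v_0)=f^{\M}(h(u_1,v_1),\dots,h(u_n,v_n))=f^{\M}(g(u_1),\dots,g(u_n)),
\]
as claimed. Since $(b_1,b_2)\in\theta(\B)$, it follows that $g(b_1)=g(b_2)$. By (T1) we have $g(b_i)=h(b_i,a_i)$ for $i=1,2$, and this completes the proof.
\end{proof}

We now exploit the finiteness of the set of labels. List the quasi-identities valid in $\CA$ as $\varphi_1,\varphi_2,\dots$ and put
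\[
\Sigma_n=\{\varphi_1,\dots,\varphi_n\}\quad\text{and}\quad\delta_n(\B)=\delta^n_{\Sigma_n}(\B).
\]
Call a homomorphism with domain $\B\in\CB$ \emph{$n$-deep} if its kernel contains $\delta_n(\B)$. By Lemma~\ref{Lem:Delta}, an $(n+1)$-deep homomorphism is $n$-deep, and a composite of homomorphisms in $\CB$ is $n$-deep as soon as one of its factors is.

Let $\CP_n$ be the set of labels of those marked algebras $(\A,y)$ for which $y$ is $n$-deep. Then $\CP_1\supseteq\CP_2\supseteq\cdots$ is a descending chain of finite sets. We can therefore fix $m\geq1$ such that
\[
\CP_n=\CP_m\quad\text{for all }n\geq m.
\]
For $\B\in\CB$, let $q_{\B}\colon\B\to\B/\delta_m(\B)$ be the quotient map.

\begin{lemma}[Lifting]\label{Lem:Lift}
Let $\B\in\CB$ be finite and let $n\geq m$. Then there exist a finite algebra $\B'\in\CB$ and a surjective homomorphism $e\colon\B'\to\B$ such that
\begin{enumerate}
\item[\rm(i)] $e$ maps $\theta(\B')$ onto $\theta(\B)$;
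\item[\rm(ii)] $q_{\B}\circ e$ is $n$-deep.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\B/\delta_m(\B)$ is a finite member of $\CB$. So there are homomorphisms $x_j\colon\B/\delta_m(\B)\to\N_j$, with $\N_j\in\CN$ and $1\leq j\leq t$, that separate its points. We construct finite algebras $\B^j\in\CB$ and homomorphisms $e^j\colon\B^j\to\B$, starting from $\B^0=\B$ and the identity map $e^0$.

Suppose that $e^{j-1}$ has been defined. The map $x=x_j\circ q_{\B}\circ e^{j-1}$ is $m$-deep, and so $\Lambda(\B^{j-1},x)\in\CP_m=\CP_n$. Choose a marked algebra $(\A,y)$ with this label such that $y$ is $n$-deep. Let $\B^j=\B^{j-1}\times_{\N_j}\A$, with projections $\pi_1$ and $\pi_2$, and let $e^j=e^{j-1}\circ\pi_1$. Then
\[
x_j\circ q_{\B}\circ e^j=x\circ\pi_1=y\circ\pi_2
\]
is $n$-deep. By Theorem~\ref{Theo:Exchange}, $\pi_1$ maps $\theta(\B^j)$ onto $\theta(\B^{j-1})$.

Let $\B'=\B^t$ and $e=e^t$. Then (i) holds, and $e$ is surjective because $\theta(\B)$ is reflexive. As $e$ factors through each $e^j$, every map $x_j\circ q_{\B}\circ e$ is $n$-deep. Since the maps $x_j$ separate points, (ii) follows.
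\end{proof}

We can now prove our main theorem.

\begin{theorem}[Bounded Depth Theorem]\label{Main}
Let $\CM$ and $\CN$ be finite sets of finite algebras with $\CA=\ISP(\CM)\subseteq\CB=\ISP(\CN)$, and assume that $\CB$ has a cyclic term. Then the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\CA$ is standard relative to $\CB$;
\item[\rm(2)] whenever the limit of an inverse sequence of finite members of $\CB$ has its underlying algebra in $\CA$, that limit belongs to $\IScP(\CM)$;
\item[\rm(3)] $\CA$ has a finite basis of bounded depth relative to $\CB$.
\end{enumerate}
\end{theorem}

\begin{proof}
An inverse limit of finite members of $\CB$ is a closed subalgebra of their product, and so belongs to $\IScP(\CN)$. Hence (1) $\Rightarrow$ (2).

To prove (2) $\Rightarrow$ (3), assume that (3) fails. Then $\Sigma_m$ is not a basis of depth at most $m$. So there are a finite algebra $\B_m\in\CB$ and a pair
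\[
(a_m,b_m)\in\theta(\B_m)\setminus\delta_m(\B_m).
\]
Repeated use of Lemma~\ref{Lem:Lift} gives, for each $n\geq m$, a finite algebra $\B_{n+1}\in\CB$, a surjective homomorphism $e_n\colon\B_{n+1}\to\B_n$ such that $q_{\B_n}\circ e_n$ is $(n+1)$-deep, and a pair $(a_{n+1},b_{n+1})\in\theta(\B_{n+1})$ that $e_n$ maps to $(a_n,b_n)$.

Write $q_n=q_{\B_n}$ and $\C_n=\B_n/\delta_m(\B_n)$. By Lemma~\ref{Lem:Delta}(ii), there are surjective homomorphisms $g_n\colon\C_{n+1}\to\C_n$ with $g_n\circ q_{n+1}=q_n\circ e_n$. Let $\X$ be the limit of this inverse sequence. Its projections $\rho_n\colon\X\to\C_n$ are surjective. The sequences $a=(q_n(a_n))_{n\geq m}$ and $b=(q_n(b_n))_{n\geq m}$ belong to $X$, and they are distinct because $q_m(a_m)\neq q_m(b_m)$.

We first show that $\X$ satisfies each $\varphi_i$. Suppose that the premises of $\varphi_i$ hold at a tuple $\vec z$ of elements of $X$, and let $n\geq\max\{m,i\}$. Choose a tuple $\vec u$ in $B_{n+1}$ with $q_{n+1}(\vec u)=\rho_{n+1}(\vec z)$. The premises hold at $\vec u$ modulo $\delta_m(\B_{n+1})$, and hence modulo the larger congruence $\delta^n_{\Sigma_{n+1}}(\B_{n+1})$. Therefore the conclusion holds at $\vec u$ modulo $\delta_{n+1}(\B_{n+1})$. Since $q_n\circ e_n$ is $(n+1)$-deep, the conclusion holds in $\C_n$ at $q_n(e_n(\vec u))=\rho_n(\vec z)$. This is true for all large $n$, and so the conclusion holds at $\vec z$. Thus the underlying algebra of $\X$ lies in $\CA$.

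Now let $h\colon\X\to\M$ be a continuous homomorphism, with $\M\in\CM$. By compactness, $h=h'\circ\rho_n$ for some $n$ and some map $h'\colon C_n\to M$, and $h'$ is a homomorphism because $\rho_n$ is surjective. Since $(a_n,b_n)\in\theta(\B_n)$, we have
\[
h(a)=h'(q_n(a_n))=h'(q_n(b_n))=h(b).
\]
Hence $\X\notin\IScP(\CM)$, and (2) fails.

Finally we prove (3) $\Rightarrow$ (1). Let $\Sigma$ be a finite basis of depth at most $l$. Let $\X$ be a closed subalgebra of a product $\prod_{i\in I}\N_i$ of members of $\CN$, and assume that its underlying algebra lies in $\CA$. For finite $J\subseteq I$, let $\X_J\in\CB$ be the projection of $\X$ onto the coordinates in $J$.

We claim that each finite $J$ is contained in a finite $J'\subseteq I$ with the following property: whenever the premises of a member of $\Sigma$ hold on $J'$ at a tuple from $X$, its conclusion holds on $J$ at that tuple. Indeed, for $\varphi\in\Sigma$, the tuples at which the conclusion of $\varphi$ fails on $J$ form a compact set. As $\X$ satisfies $\varphi$, at each such tuple some premise fails in some coordinate. Failure in a given coordinate is an open condition, and so finitely many coordinates suffice. Since $\Sigma$ is finite, the claim follows.

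Let $a\neq b$ in $X$. Choose a finite set $J_0$ on which they differ and put $J_{i+1}=J_i'$. Let $\B=\X_{J_l}$ and, for $0\leq i\leq l$, let $\kappa_i$ be the kernel of the projection $\B\to\X_{J_{l-i}}$. The $\kappa_i$ form an increasing chain of $\CB$-congruences, and the claim gives $\delta^i_\Sigma(\B)\subseteq\kappa_i$ by induction on $i$. Hence $\theta(\B)=\delta^l_\Sigma(\B)\subseteq\kappa_l$. So the images of $a$ and $b$ in $\B$ are separated by a homomorphism into a member of $\CM$. Its composite with the projection $\X\to\B$ is continuous and separates $a$ from $b$.
\end{proof}

The next result requires a cyclic term only for $\CA$ itself.

\begin{corollary}\label{Cor:FB}
Let $\CA$ be a finitely generated quasivariety with a cyclic term. Assume that $\CA$ is contained in a quasivariety that is both finitely generated and finitely based. If $\CA$ is standard, then $\CA$ is finitely based.
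\end{corollary}

\begin{proof}
Let $\ISP(\CN_0)\supseteq\CA$ be finitely based, where $\CN_0$ is a finite set of finite algebras, and let $c$ be a cyclic term for $\CA$. Let $\CB$ consist of those members of $\ISP(\CN_0)$ that satisfy the two identities for $c$. Then $\CB$ is finitely based and contains $\CA$. Since identities pass to homomorphic images, $\CB=\ISP(\CN)$, where $\CN$ is the set of subalgebras of members of $\CN_0$ that satisfy these identities. By Theorem~\ref{Main}, $\CA$ has a finite basis relative to $\CB$.
\end{proof}

\section{Structures with partial operations}\label{Sec:Part}

So far we have dealt only with total algebras. The alter egos that occur in natural duality theory may also carry relations and partial operations. We now show that, in this wider setting, standardness does not imply the existence of a finite basis.

We follow the conventions of \cite{CDHPT}. In a \emph{Boolean structure} the relations and the domains of the operations are closed, and the operations are continuous. Substructures are closed under the operations wherever these are defined. A finite structure $\M$ is \emph{standard} if every Boolean model of its universal Horn theory is isomorphic to a closed substructure of a non-zero power of $\M$. To obtain such an isomorphism it suffices to find a non-empty family of continuous homomorphisms into $\M$ that separates points and that, for each tuple outside a relation or a domain, has a member mapping this tuple outside that relation or domain.

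Our type has unary relations $V$, $S$, $P$, $Q$, a binary relation $E$, constants $0$ and $1$, and partial operations $\wedge$, $\neg$, $\lambda$ and $f$, of arities $2$, $1$, $1$ and $3$. We call the members of $V$ \emph{vertices} and the members of $E$ \emph{edges}. An edge $(u,u')$ is \emph{flat} if $\lambda(u)=\lambda(u')$. Consider the following conditions, all of which can be expressed by universal Horn sentences.
\begin{enumerate}
\item[(a)] $V\cap S=\emptyset$, $P\cup Q\subseteq V$ and $E\subseteq V^2$. The domains of $\wedge$ and $\neg$ are $S^2$ and $S$, and $(S,\wedge,\neg,0,1)$ is a Boolean algebra with $0\neq1$.
\item[(b)] $\lambda$ is a map from $V$ to $S$, and $\lambda(u)\leq\lambda(v)$ for each edge $(u,v)$.
\item[(c)] $f(u,u',v)$ is defined exactly when $(u,u')$ is a flat edge and $v\in V$. Its value lies in $S$ and does not depend on $(u,u')$. As a function of $v$, it equals $1$ on $P$, equals $0$ on $Q$, and is non-decreasing along edges.
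\item[(d)] There is no directed path, of any length $n\geq0$, from $P$ to $Q$.
\end{enumerate}

Let $I$ be the disjoint union of all structures of type $(E,P,Q)$ on a fixed three-element set. We define a finite structure $\M$ with universe $S\cup V$, where $S=\{0,1\}$ is the two-element Boolean algebra and $V=\{0,1\}\times\{0,1\}\times I$. We declare $((\ell,t,i),(\ell',t',i'))$ to be an edge if $\ell\leq\ell'$, $t\leq t'$ and $(i,i')\in E^I$. We put
\[
P=\{0,1\}\times\{1\}\times P^I,\qquad Q=\{0,1\}\times\{0\}\times Q^I,
\]
and we let $\lambda(\ell,t,i)=\ell$ and $f(u,u',(\ell,t,i))=t$ for each flat edge $(u,u')$. Then $\M$ satisfies (a)--(d).

\begin{lemma}\label{Lem:Colour}
Let $\X$ be a Boolean structure satisfying {\rm(a)--(d)}, and let $z\colon S\to\{0,1\}$ be a continuous homomorphism of Boolean algebras. Then there is a continuous map $\chi\colon V\to\{0,1\}$ that equals $1$ on $P$, equals $0$ on $Q$, is non-decreasing along edges, and satisfies $\chi(v)=z(f(u,u',v))$ whenever the right-hand side is defined.
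\end{lemma}

\begin{proof}
If $\X$ has a flat edge $(u,u')$, then by (c) we may take $\chi(v)=z(f(u,u',v))$.

Assume that there is no flat edge, so that $f$ is nowhere defined. Boolean topological rings are profinite (see \cite{CDFJ}), and so the continuous homomorphisms $S\to\{0,1\}$ separate the points of $S$. Since $E$ is compact, there are finitely many of them, $z_1,\dots,z_s$, such that $\sum_j z_j(\lambda(v))$ increases strictly along every edge. The level sets $V_0,\dots,V_s$ of this sum are clopen in $V$, and every directed path has length at most $s$. Hence the set $D$ of vertices from which there is a directed path to $Q$ is closed. It contains $Q$ and, by (d), is disjoint from $P$.

We choose clopen subsets $O_i$ of $V_i$, disjoint from $D$, for $i=0,\dots,s$ in turn. The vertices in $V_i$ that lie in $P$ or receive an edge from $O_0\cup\dots\cup O_{i-1}$ form a closed set disjoint from $D$. We take $O_i$ to contain this set. The characteristic function of $O_0\cup\dots\cup O_s$ then has the required properties.
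\end{proof}

\begin{theorem}\label{Theo:Partial}
The structure $\M$ is standard, and its universal Horn theory is not finitely axiomatisable.
\end{theorem}

\begin{proof}
Let $\X$ be a Boolean structure satisfying (a)--(d). Take $z$ and $\chi$ as in Lemma~\ref{Lem:Colour}, and let $\iota\colon V\to I$ be a continuous map preserving $E$, $P$ and $Q$. Define a map on the closed set $S\cup V$ by $z$ on $S$ and by
\[
v\mapsto(z(\lambda(v)),\chi(v),\iota(v))
\]
on $V$. It extends to a continuous map $X\to M$, and the values at finitely many points outside $S\cup V$ may be prescribed freely. Every such extension is a homomorphism, since the relations and operations involve only elements of $S\cup V$.

We check that there are enough of these homomorphisms. Maps $z$ exist and separate the points of $S$. Every partition of $V$ into at most three clopen sets gives a map $\iota$, by equipping the set of blocks with the image relations. As $E$, $P$ and $Q$ are closed, the maps $\iota$ separate vertices and witness each failure of $E$, $P$ or $Q$ among vertices. The freedom outside $S\cup V$ separates the remaining points and witnesses each failure of membership in $S$ or $V$. Finally, each domain is defined by a conjunction of conditions involving $S$, $V$, $E$ and $\lambda(u)=\lambda(u')$, and we can witness the failure of any one of these. Hence $\X$ is isomorphic to a closed substructure of a non-zero power of $\M$. In particular, $\M$ is standard.

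For $n\geq1$, let $\A_n$ be the structure with universe $S\cup V$ in which $S$ is the Boolean algebra of subsets of $\{1,\dots,n\}$ and
\[
V=\{v_0,\dots,v_n\},\quad E=\{\,(v_{i-1},v_i)\mid1\leq i\leq n\,\},\quad P=\{v_0\},\quad Q=\{v_n\}.
\]
Let $\lambda(v_i)=\{1,\dots,i\}$ and let $f$ be nowhere defined. Then $\A_n$ satisfies (a)--(c) but not (d). No operation takes values in $V$, and so any $n$ elements generate a substructure that omits a vertex. This substructure satisfies (a)--(d), and hence embeds in a non-zero power of $\M$. Thus $\A_n$ satisfies every universal Horn sentence in $n$ variables that holds in $\M$, but it is not a model of the whole universal Horn theory of $\M$.
\end{proof}

\section{Applications}\label{Sec:App}

We return to total algebras. In the first three subsections $\CM$ is a finite set of finite algebras and $\CA=\ISP(\CM)$. In each case a published theorem supplies a suitable quasivariety $\CB$. The last two subsections illustrate the notion of depth for distributive lattice-based algebras.

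\subsection*{Semilattice-based algebras and meet-semidistributive varieties}

Mar\'oti and McKenzie \cite{MM} proved that, if the algebras in $\ISP(\CM)$ have meet-semidistributive congruence lattices, then there is a finite set $\CN\supseteq\CM$ of finite algebras such that $\ISP(\CN)$ is finitely based. A finitely generated congruence meet-semidistributive variety has a Taylor term \cite[Chapter~9]{HM}, and hence a cyclic term. Corollary~\ref{Cor:FB} therefore gives the following result.

\begin{theorem}\label{Theo:SD}
Assume that $\HSP(\CM)$ is congruence meet-semidistributive; this holds, for example, if it has a semilattice term. If $\CA$ is standard, then $\CA$ is finitely based.
\end{theorem}

Thus no separate topological argument is needed for any finite lattice or lattice-based algebra that lacks a finite basis of quasi-identities: it is automatically non-standard. This covers, for instance, the lattices of Belkin \cite{Be} and Tumanov \cite{Tu}.

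\subsection*{Varieties with a difference term}

Kearnes, Szendrei and Willard \cite{KSW} proved that a variety of finite type with a difference term and a finite residual bound has a finite basis of identities. Such a variety is generated, as a quasivariety, by its finitely many subdirectly irreducible members. Having a difference term is a non-trivial idempotent Mal'cev condition, so there is also a cyclic term. Congruence modular varieties have a difference term, and those that are finitely generated and residually small have a finite residual bound \cite{FM}. So Corollary~\ref{Cor:FB} applies again.

\begin{theorem}\label{Theo:CM}
Assume that $\HSP(\CM)$ has a difference term and a finite residual bound; this holds, for example, if it is congruence modular and residually small. If $\CA$ is standard, then $\CA$ is finitely based.
\end{theorem}

\subsection*{Lattices and congruence distributive varieties}

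Here Theorem~\ref{Main} yields a characterisation of standardness itself. We use the fact that every Boolean topological algebra in a finitely generated congruence distributive variety of finite type is profinite \cite{CDFJ}.

\begin{theorem}\label{Theo:CD}
Assume that $\HSP(\CM)$ is congruence distributive; this holds, for example, if $\CM$ consists of lattices, with or without additional operations. Then the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\CA$ is standard;
\item[\rm(2)] $\CA$ has a finite basis of bounded depth relative to $\HSP(\CM)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\CN$ be a set of representatives for the isomorphism types in $\mathbb{HS}(\CM)$. By J\'onsson's Lemma, $\CB=\ISP(\CN)$ equals $\HSP(\CM)$. This variety has a Taylor term, and so a cyclic term. A Boolean topological algebra with underlying algebra in $\CA$ is profinite, and its finite quotients lie in $\CB$. It therefore belongs to $\IScP(\CN)$. Hence $\CA$ is standard if and only if it is standard relative to $\CB$, and Theorem~\ref{Main} applies.
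\end{proof}

\subsection*{Kleene algebras}

Let $\three$ be the three-element Kleene algebra, with middle element $a=\neg a$, and let $\two$ be its two-element subalgebra. The algebra $\M=\three\times\two$ generates the variety $\CB=\ISP(\three)$ of Kleene algebras. Let $\Sigma$ consist of the quasi-identity $x\approx\neg x\to0\approx1$, which holds in $\M$.

Let $\B\in\CB$ be finite and non-trivial. If there is a homomorphism $\B\to\two$, then pairing it with the homomorphisms $\B\to\three$ shows that $\B\in\ISP(\M)$. Otherwise each homomorphism $y\colon\B\to\three$ takes the value $a$ at some element $b_y$. The element $\bigvee_y(b_y\wedge\neg b_y)$ is then sent to $a$ by every $y$, and so it is fixed by $\neg$. In either case $\delta^1_\Sigma(\B)=\theta(\B)$. Thus $\Sigma$ has depth at most $1$, and $\M$ is standard by Theorem~\ref{Theo:CD}.

\subsection*{A four-element chain with two unary operations}

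Finitely based algebras that are not standard were already known; see the introduction to \cite{NSt}. Our last example shows that they occur among distributive lattice-based algebras, so that the bound on depth in Theorem~\ref{Theo:CD} is needed.

Let $\N$ be the bounded chain $0<a<1$ with unary operations $\Box$ and $\Diamond$ that fix $0$ and $1$ and satisfy $\Box a=0$ and $\Diamond a=1$. It is simple, and its only proper subalgebra is $\two$, with universe $\{0,1\}$. By J\'onsson's Lemma, $\CB=\ISP(\N)$ is a variety, and it is finitely based by Baker's Theorem \cite{Ba}. Let $\M$ be the subalgebra of $\N\times\two$ with universe
\[
\{(0,0),\ (a,0),\ (1,0),\ (1,1)\}.
\]

\begin{proposition}
The quasivariety $\ISP(\M)$ is finitely based but not standard.
\end{proposition}

\begin{proof}
The quasi-identity $\Diamond x\approx1\to x\approx1$ holds in $\M$. We show that it axiomatises $\ISP(\M)$ relative to $\CB$. Let $\B\in\CB$ be a finite algebra satisfying it. For homomorphisms $x,y\colon\B\to\N$, write $x\prec y$ if, for each $b\in B$, either $x(b)=1$ or $y(b)=0$. This relation is transitive.

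Given $x$, let $b$ be the largest element with $x(b)\neq1$. Then $b\neq1$, and so $\Diamond b\neq1$. Hence some homomorphism $y\colon\B\to\N$ has $y(b)=0$, and this implies $x\prec y$. By finiteness and transitivity, for each $x$ there is $y$ with $x\prec y\prec y$. Now $y\prec y$ says that $y$ maps into $\two$, and then $x\prec y$ says that $(x,y)$ maps $\B$ into $\M$. Therefore $\B\in\ISP(\M)$.

Let $\X$ be the closed subalgebra of $\N^{\mathbb N}$ consisting of the top element $1$ and the sequences
\[
u_i=(\underbrace{1,\dots,1}_{i},0,0,\dots)\quad\text{and}\quad v_i=(\underbrace{1,\dots,1}_{i},a,0,\dots)\qquad(i\geq0).
\]
It satisfies the quasi-identity, and so its underlying algebra lies in $\ISP(\M)$. Any homomorphism $h\colon\X\to\two$ satisfies
\[
h(u_i)=\Box h(v_i)=\Diamond h(v_i)=h(u_{i+1}),
\]
and hence $h(u_i)=0$ for all $i$. Since the $u_i$ converge to $1$ and $h(1)=1$, the map $h$ is not continuous. As $\M$ has a homomorphism to $\two$, there is no continuous homomorphism $\X\to\M$. Thus $\X\notin\IScP(\M)$.
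\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} Baker, K.A.: Finite equational bases for finite algebras in a congruence-distributive equational class. Adv. Math. \textbf{24}, 207--243 (1977)

\bibitem{BK} Barto, L., Kozik, M.: Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. Log. Methods Comput. Sci. \textbf{8} (2012)

\bibitem{Be} Belkin, V.P.: Quasi-identities of finite rings and lattices. Algebra i Logika \textbf{17} (1978)

\bibitem{CP} Cabrer, L.M., Priestley, H.A.: Coproducts of distributive lattice-based algebras. arXiv:1308.4650 (2013)

\bibitem{CDFJ} Clark, D.M., Davey, B.A., Freese, R.S., Jackson, M.: Standard topological algebras: syntactic and principal congruences and profiniteness. Algebra Universalis \textbf{52}, 343--376 (2004)

\bibitem{CDHPT} Clark, D.M., Davey, B.A., Haviar, M., Pitkethly, J.G., Talukder, M.R.: Standard topological quasi-varieties. Houston J. Math. \textbf{29}, 859--887 (2003)

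\bibitem{CDJP} Clark, D.M., Davey, B.A., Jackson, M.G., Pitkethly, J.G.: The axiomatizability of topological prevarieties. Adv. Math. \textbf{218}, 1604--1653 (2008)

\bibitem{FeVa} Feder, T., Vardi, M.Y.: The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. SIAM J. Comput. \textbf{28}, 57--104 (1998)

\bibitem{FV} Feferman, S., Vaught, R.L.: The first order properties of products of algebraic systems. Fund. Math. \textbf{47}, 57--103 (1959)

\bibitem{FM} Freese, R., McKenzie, R.: Residually small varieties with modular congruence lattices. Trans. Amer. Math. Soc. \textbf{264}, 419--430 (1981)

\bibitem{HM} Hobby, D., McKenzie, R.: The Structure of Finite Algebras. Contemporary Mathematics, vol.~76. American Mathematical Society (1988)

\bibitem{JT} Jackson, M., Trotta, B.: Constraint satisfaction, irredundant axiomatisability and continuous colouring. Studia Logica \textbf{101}, 65--94 (2013)

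\bibitem{KSW} Kearnes, K., Szendrei, \'A., Willard, R.: A finite basis theorem for difference-term varieties with a finite residual bound. Trans. Amer. Math. Soc. \textbf{368}, 2115--2143 (2016)

\bibitem{MM} Mar\'oti, M., McKenzie, R.: Finite basis problems and results for quasivarieties. Studia Logica \textbf{78}, 293--320 (2004)

\bibitem{NS} Nurakunov, A.M., Schwidefsky, M.V.: Profinite locally finite quasivarieties. Studia Logica \textbf{112} (2024)

\bibitem{NSt} Nurakunov, A.M., Stronkowski, M.M.: Profiniteness in finitely generated varieties is undecidable. J. Symb. Log. \textbf{83} (2018); arXiv:1712.09056

\bibitem{Tu} Tumanov, V.I.: On finite lattices having no independent bases of quasi-identities. Mat. Zametki \textbf{36} (1984)

\end{thebibliography}

\end{document}
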